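\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,enumerate}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fun}[1]{\mathsf{#1}}
\newcommand{\zip}{\fun{zip}}
\newcommand{\tl}{\fun{tl}}
\newcommand{\mul}{\fun{mul}}
\newcommand{\dv}{\fun{div}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\down}[1]{\overline{#1}}

\begin{document}

\title{A Coinductive Solution of the Infinitary\\ Word Problem for Stream Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We solve the infinitary word problem for stream calculus: it is decidable whether
two terms over a productive specification have the same infinite normal form.
Specifications may combine prefixing, tail, sum, convolution product, zips of all
arities, differentiation and integration of streams of rationals, in arbitrary
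mutual recursion, and they may have input streams.

\medskip
The result rests on one coinductive rule for a \emph{finite} set $G$ of expressions:
\[
  \frac{g \text{ starts with $b$ zeros}\qquad
        L_g\, g \in [P] + \down{G}\qquad (\text{for all } g\in G)}
       {g = 0 \qquad (\text{for all } g\in G)}
\]
Here $[P]$ consists of the consequences of the specification, the lifting
$\down{G}$ doubles the depth up to which $G$ holds, and $L_g$ is a linear
differential operator with threshold $b$. We prove that the rule is sound and complete.

\medskip
In particular, equivalence of zip-mix specifications, and thus equality of
mix-automatic sequences, is decidable. This answers a question of Grabmayer,
Endrullis, Hendriks, Klop and Moss from 2012. For productive zip-mix
specifications we show that the problem is in coNP.
\end{abstract}

\section{Introduction}\label{sec:intro}

In infinitary rewriting, a finite term describes an infinite object: its infinite
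normal form. The \emph{infinitary word problem}~\cite{zip} asks whether two terms
describe the same object. We solve this problem for a large class of stream
specifications, by showing that every true equation has a finite circular proof.

Our starting point is the coinductive account of infinitary rewriting by Endrullis,
Hansen, Hendriks, Polonsky and Silva~\cite{ehhps,ehhps18}. It replaces limits by a
lifting operator that moves a relation one function symbol down. Those authors call
for a better theory of infinitary equational reasoning, and for closer ties between
infinitary rewriting and coalgebra. Streams are the main object that the two fields
share. However, the relation $=^\infty$ proposed in~\cite{ehhps} is too coarse for
comparing streams. Given the collapsing rule $\tl(0:x)\to x$, the infinite term
$u=\tl(0:u)$ satisfies $u=^\infty t$ for every $t$. We therefore study equality of
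infinite normal forms, and we look for a lifting that captures it exactly.

We explain the method on two examples. A stream $a_0:a_1:a_2:\ldots$ is read as the
power series $\sum_i a_iz^i$. The function $\zip_k$ interleaves $k$ streams, so
\[
  a:f \;=\; a+zf
  \qquad\qquad
  \zip_k(f_0,\ldots,f_{k-1}) \;=\; \textstyle\sum_{j<k} z^j\,\sigma_k f_j
\]
where $\sigma_k$ substitutes $z^k$ for $z$.

\begin{example}\label{ex:morse}
The Thue--Morse sequence over $\{1,-1\}$ and the numbers of binary partitions
$1,1,2,2,4,4,6,\ldots$ are specified, using $\fun{Z}=0:\fun{Z}$, by
\[
  \fun{T}=1:-1:\zip_2(\tl(\fun{T}),(-1)\cdot\tl(\fun{T}))
  \qquad
  \fun{B}=1:(\fun{B}+\zip_2(\fun{Z},\tl(\fun{B})))\,.
\]
As series, $\fun{T}=(1-z)\sigma_2\fun{T}$ and $(1-z)\fun{B}=\sigma_2\fun{B}$.
Hence $g=\fun{T}\fun{B}-1$ satisfies $g=\sigma_2g$. The head of $g$ is $0$.
If the first nonzero element of $g$ had index $m\ge1$, then $m=2m$.
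So $\fun{T}$ and $\fun{B}$ are inverse to each other.
\end{example}

\begin{example}\label{ex:mix}
The following specification, with $\fun{O}=1:\fun{O}$, mixes two arities:
\begin{align*}
  \fun{U}&=1:\zip_2(2\cdot\fun{V},\;2\cdot\fun{V}+\fun{O})\\
  \fun{V}&=1:2:\zip_3(3\cdot\fun{U},\;3\cdot\fun{U}+\fun{O},\;3\cdot\fun{U}+2\cdot\fun{O})
\end{align*}
To prove $\fun{U}=\fun{V}$ we strengthen the claim to the vanishing of
$g_1=(1-z)^2\fun{U}-1$ and $g_2=(1-z)^2\fun{V}-1$. The equations give
\[
  (1+z)\,g_1=2z\,\sigma_2g_2
  \qquad\qquad
  (1+z+z^2)\,g_2=3z^2\,\sigma_3g_1\,.
\]
Comparing the first nonzero elements on both sides yields $g_1=g_2=0$.
\end{example}

In both examples, the coinduction hypothesis is used under an operation that at
least \emph{doubles} the depth up to which it holds. Multiplying two hypotheses has
the same effect. In Example~\ref{ex:mix} we have moreover \emph{cancelled} a context
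on the left. In general, cancelling a context loses a constant amount of depth. A
lifting by one constructor cannot make up for this loss. Doubling can, once a long
enough prefix has been checked.

Our main technical result is that this way of reasoning is complete
(Theorem~\ref{thm:complete}): every true equation can be strengthened to a finite
set of equations that proves itself. It has the following consequences.
\begin{enumerate}[(i)]
\item The infinitary word problem is decidable for all productive specifications
  built from prefixing, tail, linear combinations, convolution product, zips,
  differentiation and integration (Theorem~\ref{thm:main}). Input streams are
  allowed, so we also decide equality of the stream \emph{functions} defined in this way.
\item Equivalence of zip-mix specifications is decidable, and it is in coNP for
  productive specifications (Theorem~\ref{thm:zipmix}).
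\item There is a zero test for power series defined by nonlinear equations that mix
  derivatives with substitutions $z\mapsto z^k$ in any number of bases
  (Corollary~\ref{cor:zerotest}).
\end{enumerate}

\subsection*{Related Work}

Equality of streams is undecidable in general~\cite{rosu}. Grabmayer, Endrullis,
Hendriks, Klop and Moss~\cite{zip} decide it for specifications built from prefixing
and zips of a single arity, and they prove undecidability for zips of mixed arities
together with projections such as $\fun{even}$ and $\fun{odd}$. They leave open the
case in between, the \emph{zip-mix} specifications; see also~\cite{mix}.
We know of no earlier solution.

Stream calculus is due to Rutten~\cite{rutten}, and its specification formats are
surveyed in~\cite{sde}. Equality is known to be decidable for the $k$-regular
sequences~\cite{regular}, which use sums and one zip. It is also decidable for
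polynomial specifications over a single product and without
zips~\cite{boreale,clemente}. Our rule is a form of circular
coinduction~\cite{circ}, extended by cancellation.

In computer algebra, zero tests are known for series defined by algebraic
differential equations~\cite{denef,hoeven}, recently also for
transseries~\cite{trans}, and for certain nonlinear equations in one difference
operator~\cite{sigma}. Bounding the order of a nonzero solution by an indicial
polynomial is the principle behind~\cite{hoeven,sigma}. Similar bounds are standard
for linear Mahler equations in one base~\cite{mahler}. We use this idea for
soundness. For completeness we adapt two classical tools, Ritt's characteristic
sets~\cite{ritt} and the Artin--Rees lemma~\cite{am}. Linear algebra over a skew
field was used for equivalence of multitape automata by Harju and
Karhum\"aki~\cite{hk}. What is new here is the completeness theorem, which treats
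several arities, nonlinear recursion and derivatives together.

\subsection*{Outline}

Section~\ref{sec:prelims} collects facts on power series and differential operators.
Section~\ref{sec:specs} defines stream specifications. The proof rule is given in
Section~\ref{sec:rule}, and its completeness is shown in Section~\ref{sec:complete}.
Section~\ref{sec:word} derives the decidability results.

\section{Preliminaries}\label{sec:prelims}

From term rewriting we need only that orthogonal systems are confluent~\cite{terese}.
We also use \emph{Dickson's lemma}: every subset of $\nat^r$ has finitely many minimal
elements in the componentwise order.

Let $\kk$ be a field of characteristic $0$. We identify the streams over $\kk$ with the
power series $\kk[[z]]$, a subring of the field $\kk((z))$ of Laurent series. We write
$f[m]$ for the coefficient of $z^m$ in $f$. The \emph{order} $\ord f$ is the least $m$
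with $f[m]\ne0$, and $\ord0=\infty$. For $k\ge1$ we put
\[
  \theta f=z\,\frac{df}{dz}\,,\qquad \sigma_kf=f(z^k)\,.
\]
Then $\theta$ is a derivation, $\sigma_k$ is an injective ring homomorphism, and
\[
  \theta\sigma_k=k\,\sigma_k\theta\,,\qquad
  \sigma_k\sigma_l=\sigma_{kl}\,,\qquad
  \ord(\theta^a\sigma_kf)\ge k\ord f\,.
\]

\begin{definition}\normalfont
Let $L=\sum_ac_a\theta^a$ be a finite sum with $c_a\in\kk((z))$, not all zero. Put
$e(L)=\min_a\ord c_a$ and $\chi_L(T)=\sum_ac_a[e(L)]\,T^a$. A number $b\in\nat$ is a
\emph{threshold} of $L$ if $b>e(L)$ and $\chi_L$ has no integer root $\ge b$.
\end{definition}

Since $\chi_L\ne0$, all sufficiently large numbers are thresholds of $L$.

\begin{lemma}\label{lem:order}
If $b$ is a threshold of $L$ and $b\le m=\ord f<\infty$, then
$\ord(Lf)=m+e(L)<2m$.
\end{lemma}

\begin{proof}
The coefficients of $Lf$ below index $m+e(L)$ vanish, and the coefficient at this
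index is $\chi_L(m)\,f[m]\ne0$.\qed
\end{proof}

Let $K\subseteq\kk((z))$ be a subfield closed under $\theta$. The operators with
coefficients in $K$ form a ring $K[\theta]$, with $\theta c=c\theta+\theta(c)$.
This ring is a left and right Euclidean domain~\cite{ore}. So it has a skew field of
fractions, in which finitely many elements have a common left denominator as well as
a common right denominator. Moreover, in every left $K[\theta]$-module, the elements
annihilated by some nonzero operator form a submodule.

\section{Stream Specifications}\label{sec:specs}

\begin{definition}\normalfont\label{def:spec}
The \emph{terms} over \emph{inputs} $X_1,\ldots,X_p$ and \emph{unknowns}
$Y_1,\ldots,Y_n$ are given by
\begin{align*}
  t::={}& X_j\mid Y_i\mid a:t\mid\tl(t)\mid a\cdot t\mid t+t\mid t\times t\\
   &\mid\zip_k(t,\ldots,t)\mid\mul_l(t)\mid\dv_l(t)
\end{align*}
where $a\in\rat$, $k\ge2$, $l\ge1$, and $\zip_k$ has $k$ arguments.
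A \emph{specification} consists of one equation $Y_i=t_i$ for every unknown.
It is a \emph{zip-mix specification} if it has no inputs and uses only prefixing and zips.
\end{definition}

Given streams $\alpha_1,\ldots,\alpha_p$ over $\kk$, a specification induces a rewrite
system. It has the rules $Y_i\to t_i$, the rules
$X_j^{(m)}\to\alpha_j[m]:X_j^{(m+1)}$ where $X_j^{(0)}=X_j$, and for all $a,b\in\kk$
the rules
\begin{align*}
  \tl(a:s)&\to s\\
  b\cdot(a:s)&\to ba:(b\cdot s)\\
  (a:s)+(b:t)&\to(a+b):(s+t)\\
  (a:s)\times(b:t)&\to ab:\bigl(s\times(b:t)+a\cdot t\bigr)\\
  \zip_k(a:s_0,s_1,\ldots,s_{k-1})&\to a:\zip_k(s_1,\ldots,s_{k-1},s_0)\\
  \mul_l(a:s)&\to la:\mul_{l+1}(s)\\
  \dv_l(a:s)&\to(a/l):\dv_{l+1}(s)
\end{align*}
Here the arithmetic on data is carried out in $\kk$. The system is orthogonal.

The specification is \emph{productive} if every unknown rewrites, for every $m$, to a
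term $a_0:\ldots:a_m:t$ in finitely many steps. Then the same holds for every term $s$.
By confluence the $a_i$ are unique. They form the infinite normal form $\sem{s}$ of $s$,
and $\sem{Y_i}=\sem{t_i}$. On series, $\times$ is the product, $\mul_l$ is $\theta+l$,
and $\dv_l$ is its inverse. So $\mul_1(\tl(s))$ is the derivative of $s$, and
$0:\dv_1(s)$ is its integral.

\begin{example}
The equation $Y=1:(-1)\cdot(X\times Y)$ defines the convolution inverse of $1:X$, and
$Y=1:\dv_1(X\times Y)$ defines $\exp(\int X)$. The equation
$Y=1:\frac12\cdot(Y\times Y+\zip_2(Y,0\cdot Y))$ defines the numbers
$1,1,1,2,3,6,\ldots$ of unordered binary trees.
\end{example}

\paragraph{Generic inputs.}
No rule tests the value of a data element. Hence productivity does not depend on the
inputs, and every element of $\sem{s}$ is a computable polynomial over $\rat$ in the
elements of the inputs. From now on we let
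\[
  \kk=\rat(\xi_{j,m}\mid1\le j\le p,\ m\in\nat)\,,\qquad
  \alpha_j=\textstyle\sum_m\xi_{j,m}z^m
\]
with independent indeterminates $\xi_{j,m}$. Two terms agree on all rational input
streams if and only if they agree on these \emph{generic} inputs. If there are no
inputs, then $\kk=\rat$.

\paragraph{Flat specifications.}
A specification is \emph{flat} if every right-hand side contains at most one operation.
We can flatten a specification by naming its subterms with new unknowns. This preserves
productivity and the streams defined, since each old unknown still rewrites to its old
right-hand side.

The \emph{graph} of a flat specification has an edge from $Y_i$ to $Y_j$ if $Y_j$ occurs
in $t_i$ and $t_i$ is not a zip. The \emph{weight} of the edge is $1$ if $t_i$ is a
prefixing, $-1$ if $t_i$ is a tail, and $0$ otherwise. The next lemma is a version of
Wadge's cycle sum test~\cite{wadge}.

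\begin{lemma}\label{lem:cycle}
In the graph of a productive flat specification, every cycle has positive weight.
\end{lemma}

\begin{proof}
Otherwise there is a simple cycle, say $Y_1,\ldots,Y_m,Y_1$, whose weights satisfy
$w_1+\cdots+w_m\le0$. We interpret terms in $\nat\cup\{\infty\}$. Put
$\pi(Y_i)=m+1-(w_1+\cdots+w_{i-1})$ for $i\le m$. All other unknowns, all $X_j^{(l)}$ and
all terms with a zip at the root have value $\infty$. Further,
\begin{gather*}
  \pi(a:t)=\pi(t)+1\,,\qquad\pi(\tl(t))=\max(\pi(t)-1,0)\,,\\
  \pi(s+t)=\pi(s\times t)=\min(\pi(s),\pi(t))\,,
\end{gather*}
and the remaining unary operations preserve $\pi$. The interpretation is monotone, and
no rule increases it. For $Y_i\to t_i$ with $i<m$ this holds by the choice of $\pi(Y_i)$,
and for $i=m$ it follows from $w_1+\cdots+w_m\le0$. So $Y_1$ produces at most $m+1$
elements, contradicting productivity.\qed
\end{proof}

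\section{Circular Equational Reasoning}\label{sec:rule}

We reason with polynomial expressions in the inputs and unknowns. Fix a finite set of
primes, and let $\Gamma$ be the set of all products of these primes, including $1$.
For $k\in\Gamma$, let $|k|$ be the number of prime factors of $k$, counted with
multiplicity.

Let $A$ be the polynomial ring over $\kk[z]$ in the indeterminates
\[
  \theta^a\sigma_ku\qquad(a\in\nat,\ k\in\Gamma,\ u\in\{x_1,\ldots,x_p,y_1,\ldots,y_n\})\,.
\]
We omit $\theta^0$ and $\sigma_1$. We extend $\theta$ from $\kk[z]$ to a derivation of
$A$, and each $\sigma_l$ with $l\in\Gamma$ to a ring endomorphism of $A$, by
\[
  \theta(\theta^a\sigma_ku)=\theta^{a+1}\sigma_ku\,,\qquad
  \sigma_l(\theta^a\sigma_ku)=l^{-a}\,\theta^a\sigma_{kl}u\,.
\]

\begin{definition}\normalfont\label{def:system}
Streams $f_1,\ldots,f_n\in\kk[[z]]$ determine a homomorphism of $\kk[z]$-algebras
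$\sem{\cdot}\colon A\to\kk[[z]]$ that commutes with $\theta$ and the $\sigma_k$, with
$\sem{x_j}=\alpha_j$ and $\sem{y_i}=f_i$. Its kernel $I$ is a prime ideal, whose
elements we call \emph{identities}. A \emph{system} consists of such streams together
with identities $P=(P_1,\ldots,P_n)$.
\end{definition}

A productive flat specification yields a system as follows. We take the primes that
divide its arities, $f_i=\sem{Y_i}$, and $P_i$ from the table below. There $U,U',U_j$
are inputs or unknowns, and $u,u',u_j$ are the corresponding indeterminates.
\[
\begin{array}{l@{\quad}|@{\quad}l@{\qquad\quad}l@{\quad}|@{\quad}l}
  t_i&P_i&t_i&P_i\\\hline
  U&y_i-u&U\times U'&y_i-uu'\\
  a:U&y_i-a-zu&\zip_k(U_0,\ldots,U_{k-1})&y_i-\sum_jz^j\sigma_ku_j\\
  \tl(U)&zy_i-u+\sem{U}[0]&\mul_l(U)&y_i-(\theta+l)u\\
  a\cdot U&y_i-au&\dv_l(U)&(\theta+l)y_i-u\\
  U+U'&y_i-u-u'&&
\end{array}
\]

\begin{definition}\normalfont\label{def:proof}
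For $G\subseteq A$, let $[G]$ be the ideal generated by all $\theta^a\sigma_kg$ with
$g\in G$, $a\in\nat$ and $k\in\Gamma$. The \emph{lifting} of $G$ is the ideal
\[
  \down{G}\;=\;[G]^2\;+\;[\,\{\sigma_kg\mid g\in G,\ k\in\Gamma,\ k>1\}\,]\,.
\]
A \emph{circular proof} of $h\in A$ consists of a finite set $G\subseteq A$ with
$h\in G$, a number $b$, and for every $g\in G$ an operator
$L_g=\sum_a\ell_a\theta^a$ with $\ell_a\in A$, such that for all $g\in G$:
\begin{enumerate}[(i)]
\item $\ord\sem{g}\ge b$,
\item the operator $\sem{L_g}=\sum_a\sem{\ell_a}\theta^a$ is nonzero and has threshold $b$, and
\item $L_g\,g\in[P]+\down{G}$.
\end{enumerate}
\end{definition}

Conditions (i) and (ii) concern only the first $b$ elements of finitely many streams.
Condition (iii) is witnessed by an equation between polynomials.

\begin{theorem}[Soundness]\label{thm:sound}
If $h$ has a circular proof, then $\sem{h}=0$.
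\end{theorem}

\begin{proof}
Suppose that $m=\min_{g\in G}\ord\sem{g}$ is finite, and let $g$ attain it. All
elements of $[P]+\down{G}$ have values of order at least $2m$. But $m\ge b$, so
$\ord\sem{L_g\,g}<2m$ by Lemma~\ref{lem:order}. This contradicts (iii).\qed
\end{proof}

\section{Completeness}\label{sec:complete}

Throughout this section we fix a system. The proof has two parts, one for each summand
of the lifting. We first find a finite $G$ such that identities with vanishing
linearization lie in $[G]^2$, up to a factor that can be cancelled. We then solve the
linearized problem, using the $\sigma_kg$ with $k>1$.

\subsection{Linearization}

Let $K\subseteq\kk((z))$ be the field of fractions of $\sem{A}$. It is closed under
$\theta$ and the $\sigma_k$. We call the indeterminates $\theta^a\sigma_ky_i$
\emph{variables}; this excludes the indeterminates for the inputs. We well-order the
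variables lexicographically by $(k,a,i)$. The maps $a\mapsto a+1$ and $k\mapsto kl$
preserve this order, and $\eta<\theta\eta$ for every variable $\eta$. We say that
$\theta^{a'}\sigma_{k'}y_i$ \emph{divides} $\theta^a\sigma_ky_i$ if $a'\le a$ and
$k'$ divides $k$.

Let $M$ be the $K$-vector space with the variables as a basis. We let $\theta$ and
$\sigma_l$ act additively on $M$ by
\[
  \theta(c\,\eta)=\theta(c)\,\eta+c\,\theta\eta\,,\qquad
  \sigma_l(c\,\eta)=\sigma_l(c)\,\sigma_l(\eta)\,.
\]
Again $\theta\sigma_l=l\,\sigma_l\theta$, and $M$ is a left $K[\theta]$-module.
For $S\subseteq M$, let $\langle S\rangle$ be the $K$-span of all $\theta^a\sigma_kw$
with $w\in S$, and let $\langle S\rangle^+$ be the span of those with $k>1$. Both spaces
are closed under $\theta$ and the $\sigma_l$, and
$\sigma_l\langle S\rangle\subseteq\langle S\rangle^+$ for $l>1$.
Let $M_t$ be the span of the variables $\theta^a\sigma_ky_i$ with $|k|\ge t$. Then
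$\theta M_t\subseteq M_t$ and $\sigma_lM_t\subseteq M_{t+|l|}$.

The \emph{leader} of an element of $A$ or of $M$ is the largest variable occurring in
it, if there is one. The \emph{linearization} of $q\in A$ is
\[
  dq\;=\;\textstyle\sum_\eta\sem{\partial q/\partial\eta}\,\eta\;\in\;M\,,
\]
where $\eta$ ranges over the variables. We have
\begin{equation}\label{eq:d}
  d(qq')=\sem{q}\,dq'+\sem{q'}\,dq\,,\qquad
  d(\theta q)=\theta\,dq\,,\qquad
  d(\sigma_lq)=\sigma_l\,dq\,.
\end{equation}
The first law is the product rule. The other two hold for the elements of $\kk[z]$ and
for the indeterminates, and they are preserved by sums and products. In particular,
$d(qg)=\sem{q}\,dg$ whenever $g\in I$.

\begin{definition}\normalfont\label{def:nonsingular}
The \emph{Jacobian} of the system is the $n\times n$ matrix $J$ over $K[\theta]$ with
entries $J_{ij}=\sum_a\sem{\partial P_i/\partial(\theta^ay_j)}\,\theta^a$. Thus
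\begin{equation}\label{eq:jacobian}
  dP_i\;\in\;\textstyle\sum_jJ_{ij}\,y_j+M_1\,.
\end{equation}
The system is \emph{nonsingular} if there is an $m$ such that $Jv=0$ has no nonzero
solution $v\in(z^m\kk[[z]])^n$.
\end{definition}

\begin{lemma}\label{lem:nonsingular}
The system of a productive flat specification is nonsingular.
\end{lemma}

\begin{proof}
Let $v\in\kk[[z]]^n$ satisfy $Jv=0$. Put $v_U=v_j$ if $U=Y_j$, and $v_U=0$ if $U$ is an
input. In the order of the table, row $i$ of $Jv=0$ is one of
\begin{gather*}
  v_i=v_U\,,\quad v_i=zv_U\,,\quad zv_i=v_U\,,\quad v_i=av_U\,,\quad v_i=v_U+v_{U'}\,,\\
  v_i=\sem{U'}v_U+\sem{U}v_{U'}\,,\quad v_i=0\,,\quad
  v_i=(\theta+l)v_U\,,\quad(\theta+l)v_i=v_U\,.
\end{gather*}
The operator $\theta+l$ preserves the order of a power series, as $l\ge1$. So whenever
$v_i\ne0$, there is an edge from $Y_i$ to some $Y_j$, of weight $w$ say, with
$\ord v_i\ge w+\ord v_j$. In particular $v_j\ne0$. If $v\ne0$, then following such edges
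leads to a cycle of weight at most $0$. This contradicts Lemma~\ref{lem:cycle}.\qed
\end{proof}

\subsection{A Finite Basis for the Identities}

Let $A_0\subseteq A$ be the subring of polynomials in which no variable occurs.

\begin{lemma}\label{lem:inputs}
We have $I\cap A_0=0$.
\end{lemma}

\begin{proof}
Suppose that $q\in I\cap A_0$ is nonzero, and of least total degree in the
indeterminates $\theta^a\sigma_kx_j$. Since $q\notin\kk[z]$, we can choose $j$ such that
one of the $\theta^a\sigma_kx_j$ occurs in $q$. Put
\[
  L_k=\textstyle\sum_a\sem{\partial q/\partial(\theta^a\sigma_kx_j)}\,\theta^a\,.
\]
By minimality of the degree, some $L_k$ is nonzero. Let $k_0$ be the least such $k$.

For large $m$, the indeterminate $\xi_{j,m}$ does not occur in the coefficients of $q$.
Applied coefficientwise, $\partial/\partial\xi_{j,m}$ is a derivation of $\kk[[z]]$ that
commutes with $\theta$ and the $\sigma_k$. It sends $\alpha_j$ to $z^m$ and the other
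inputs to $0$. So $\sem{q}=0$ implies $\sum_kL_k(z^{km})=0$. By Lemma~\ref{lem:order},
for large $m$ the summand for $k_0$ has order $k_0m+e(L_{k_0})<(k_0+1)m$. All other
summands have order at least $(k_0+1)m$, a contradiction.\qed
\end{proof}

\begin{lemma}\label{lem:basis}
There is a finite set $G_0\subseteq I$ with the following property: if $q\in I$ and
$dq=0$, then $uq\in[G_0]^2$ for some $u\in A\setminus I$.
\end{lemma}

\begin{proof}
For a variable $\eta$, let $A_{<\eta}$ be the ring generated by $A_0$ and the variables
below $\eta$, and let $K_{<\eta}$ be the field of fractions of $\sem{A_{<\eta}}$. Call
$\eta$ \emph{algebraic} if $\sem{\eta}$ is algebraic over $K_{<\eta}$. Call an identity
$g$ with leader $\eta$ \emph{simple} if $\partial g/\partial\eta\notin I$.

Every algebraic variable $\eta$ is the leader of a simple identity. To see this, take
the minimal polynomial of $\sem{\eta}$, which has only simple roots, clear its
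denominators, and lift its coefficients to $A_{<\eta}$.

If $g$ is simple with leader $\eta=\theta^a\sigma_ky_i$, then $\theta g$ is simple with
leader $\theta\eta$, because
$\partial(\theta g)/\partial(\theta\eta)=\partial g/\partial\eta$. Likewise $\sigma_lg$
is simple with leader $\theta^a\sigma_{kl}y_i$, because $\sigma_l$ is injective on series.

By Dickson's lemma, only finitely many algebraic variables are minimal for divisibility.
For each of them choose a simple identity with this leader, and let $G_0$ be the set of
these identities. Then every algebraic variable $\eta$ is the leader of a simple
identity $g_\eta$ of the form $\theta^a\sigma_lg$ with $g\in G_0$. Let
$\mathfrak a\subseteq[G_0]$ be the ideal generated by the $g_\eta$, and put
\[
  \mathfrak b=\{\,q\in A\mid uq\in\mathfrak a\text{ for some }u\in A\setminus I\,\}\,.
\]
As $I$ is prime, $\mathfrak b$ is an ideal, and $uq\in\mathfrak b$ with $u\notin I$
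implies $q\in\mathfrak b$.

We claim that $I\subseteq\mathfrak b$. Let $q\in I$ be nonzero. By
Lemma~\ref{lem:inputs} it has a leader $\eta$, and we use well-founded induction on
$\eta$. So we may assume $I\cap A_{<\eta}\subseteq\mathfrak b$. For
$r\in A_{<\eta}[\eta]$, let $\tilde r\in K_{<\eta}[T]$ be obtained by evaluating the
coefficients and writing $T$ for $\eta$. If $\tilde r=0$, then $r\in\mathfrak b$ by the
induction hypothesis. The polynomial $\tilde q$ vanishes at $\sem{\eta}$.
\begin{enumerate}[(i)]
\item If $\eta$ is not algebraic, then $\tilde q=0$, and so $q\in\mathfrak b$.
\item If $\eta$ is algebraic, let $\mu$ be the minimal polynomial of $\sem{\eta}$. Then
  $\tilde q=\mu\varphi$ and $\tilde g_\eta=\mu\psi$ for some
  $\varphi,\psi\in K_{<\eta}[T]$, and $\psi(\sem{\eta})\ne0$ since $g_\eta$ is simple.
  We have $\psi\tilde q=\varphi\tilde g_\eta$. Multiply $\psi$ and $\varphi$ by a common
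  denominator and lift them to $u,u'\in A_{<\eta}[\eta]$. Then $u\notin I$, and
  $r=uq-u'g_\eta$ satisfies $\tilde r=0$. Hence $uq\in\mathfrak b$, and so
  $q\in\mathfrak b$.
\end{enumerate}
This proves the claim.

Now let $q\in I$ with $dq=0$. By the claim, $uq=\sum_\eta c_\eta g_\eta$ with
$u\notin I$ and finitely many nonzero $c_\eta\in A$. By~\eqref{eq:d},
\[
  0=\sem{u}\,dq=\textstyle\sum_\eta\sem{c_\eta}\,dg_\eta\,.
\]
Since $g_\eta$ is simple, $dg_\eta$ has leader $\eta$. So the $dg_\eta$ are linearly
independent, and all $c_\eta$ are in $I$. By the claim again, there is a $u'\notin I$
with $u'c_\eta\in\mathfrak a$ for all $\eta$. Then
$u'uq\in\mathfrak a^2\subseteq[G_0]^2$.\qed
\end{proof}

\subsection{The Linearized Problem}

Let $E=\langle dP_1,\ldots,dP_n\rangle$. The first lemma says that, up to cancellation,
the linearized equations push every vector under arbitrarily many substitutions.

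\begin{lemma}\label{lem:push}
Let the system be nonsingular. For all $w\in M$ and $t\in\nat$ there is a nonzero
$L\in K[\theta]$ with $Lw\in E+M_t$.
\end{lemma}

\begin{proof}
We first show that $J$ is invertible over the skew field of fractions of $K[\theta]$.
Otherwise $JR=0$ for a nonzero column $R$. After multiplying by a common right
denominator, the entries of $R$ lie in $K[\theta]$. The vector of series $v=R(z^m)$ then
satisfies $Jv=0$. By Lemma~\ref{lem:order} it is nonzero for large $m$, and the orders
of its entries tend to infinity with $m$. This contradicts nonsingularity.

Let $L_j\ne0$ be a common left denominator of row $j$ of $J^{-1}$.
By~\eqref{eq:jacobian} we get
\begin{equation}\label{eq:push}
  L_j\,y_j\in E+M_1\,.
\end{equation}
Let $W_t$ be the set of all $w\in M$ with $Lw\in E+M_t$ for some $L\ne0$. It is a
$K[\theta]$-submodule of $M$, and $Lw\in W_t$ with $L\ne0$ implies $w\in W_t$.
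We show $W_t=M$ by induction on $t$. For $t=0$ this holds as $M_0=M$.

For the induction step let $|k|\ge t$. If $L_j=\sum_ac_a\theta^a$, then
$\sigma_kL_j=L'\sigma_k$ with $L'=\sum_ak^{-a}\sigma_k(c_a)\theta^a\ne0$. Applying
$\sigma_k$ to~\eqref{eq:push} therefore gives $\sigma_ky_j\in W_{t+1}$. These elements
generate $M_t$ over $K[\theta]$, so $E+M_t\subseteq W_{t+1}$. Hence
$W_t\subseteq W_{t+1}$.\qed
\end{proof}

This does not yet close the circle. We obtain a combination of substituted
\emph{variables}, whereas the lifting asks for a combination of substituted
\emph{hypotheses}. The following analogue of the Artin--Rees lemma provides this.

\begin{lemma}\label{lem:ar}
For every $S\subseteq M$ there is a $t$ with
$\langle S\rangle\cap M_t\subseteq\langle S\rangle^+$.
\end{lemma}

\begin{proof}
Consider all pairs $(w,t)$ with $t\in\nat$ and $0\ne w\in\langle S\rangle\cap M_t$.
If $w$ has leader $\theta^a\sigma_ky_i$, call $|k|-t\in\nat$ the \emph{excess} of the
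pair. Say that $(w',t')$ \emph{precedes} $(w,t)$ if the leader of $w'$ divides that of
$w$, and the excess of $(w',t')$ is at most that of $(w,t)$. For each $i$, apply
Dickson's lemma to the tuples consisting of $a$, the prime exponents of $k$, and the
excess. This yields finitely many pairs $(w',t')$ such that every pair is preceded by
one of them. Choose $t$ larger than all these $t'$.

Let $0\ne w\in\langle S\rangle\cap M_t$ have leader $\theta^a\sigma_ky_i$. We show
$w\in\langle S\rangle^+$ by well-founded induction on the leader. Let $(w',t')$ be one of
the chosen pairs that precedes $(w,t)$, let $\theta^{a'}\sigma_{k'}y_i$ be the leader of
$w'$, and put $l=k/k'$. Comparing the excesses gives $|l|\ge t-t'\ge1$. So
\[
  w''=\theta^{a-a'}\sigma_lw'\;\in\;\langle S\rangle^+\cap M_t\,,
\]
and $w''$ has the same leader as $w$. For a suitable $c\in K$, the vector $w-cw''$ of
$\langle S\rangle\cap M_t$ is zero or has a smaller leader. Thus it lies in
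$\langle S\rangle^+$, and so does $w$.\qed
\end{proof}

We can now assemble the circular proof.

\begin{theorem}[Completeness]\label{thm:complete}
Every identity of a nonsingular system has a circular proof.
\end{theorem}

\begin{proof}
Let $h\in I$. Take $G_0$ from Lemma~\ref{lem:basis}, and put
\[
  G=G_0\cup\{h,P_1,\ldots,P_n\}\subseteq I\,,\qquad S=\{dg\mid g\in G\}\,.
\]
Then $E\subseteq\langle S\rangle$. Choose $t$ for $S$ by Lemma~\ref{lem:ar}.

Let $g\in G$. By Lemma~\ref{lem:push} there is a nonzero $L=\sum_ac_a\theta^a$ in
$K[\theta]$ with $L\,dg\in E+M_t$. Since $\langle S\rangle$ contains $L\,dg$ and $E$, we get
\[
  L\,dg\;\in\;E+(\langle S\rangle\cap M_t)\;\subseteq\;E+\langle S\rangle^+\,.
\]
By~\eqref{eq:d} this means that
\[
  \textstyle\sum_ac_a\,d(\theta^ag)=\sum_jc_j'\,dq_j
\]
where $c_j'\in K$, and each $q_j$ is of the form $\theta^a\sigma_kP_i$, or of the form
$\theta^a\sigma_kg'$ with $g'\in G$ and $k>1$. In particular $q_j\in[P]+\down{G}$.
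After multiplying by a common denominator, we may assume that $c_a=\sem{\ell_a}$ and
$c_j'=\sem{\ell_j'}$ with $\ell_a,\ell_j'\in A$. The polynomial
\[
  q=\textstyle\sum_a\ell_a\,\theta^ag-\sum_j\ell_j'\,q_j
\]
is an identity with $dq=0$. By Lemma~\ref{lem:basis}, $uq\in[G]^2\subseteq\down{G}$ for
some $u\notin I$. Put $L_g=\sum_au\ell_a\theta^a$. Then $\sem{L_g}\ne0$ and
$L_g\,g\in[P]+\down{G}$.

Finally, let $b$ be a common threshold of the finitely many operators $\sem{L_g}$.
Condition (i) of Definition~\ref{def:proof} holds because $G\subseteq I$.\qed
\end{proof}

\section{The Infinitary Word Problem}\label{sec:word}

\subsection{Decidability}

\begin{proposition}\label{prop:decide}
There is an algorithm that, given the polynomials $P$ of a nonsingular system,
procedures computing the elements of its streams, and $h\in A$, decides whether
$\sem{h}=0$.
\end{proposition}

\begin{proof}
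We can compute the elements of $\sem{q}$ for every $q\in A$. We run two searches in
parallel. The first looks for a nonzero element of $\sem{h}$. The second enumerates
the candidates for a circular proof of $h$, each with explicit polynomial equations
witnessing condition (iii), and checks them.

Condition (i) and the equations are checked by computation. For (ii), we test whether
one of the $\sem{\ell_a}$ has a nonzero element at an index below $b$. If so, we know
$\chi_{\sem{L_g}}$. After clearing denominators, it is a polynomial in the $\xi_{j,m}$
with coefficients in $\rat[T]$. Its integer roots are the common integer roots of these
coefficients, and can be computed.

By Theorems~\ref{thm:sound} and~\ref{thm:complete}, exactly one of the searches
succeeds.\qed
\end{proof}

\begin{theorem}\label{thm:main}
There is an algorithm that, given a productive specification and terms $s$ and $t$,
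decides whether $s$ and $t$ have the same infinite normal form for all rational input
streams.
\end{theorem}

\begin{proof}
Add equations $Y=s$ and $Y'=t$ with new unknowns, and flatten the specification. Its
system is nonsingular by Lemma~\ref{lem:nonsingular}, and its streams can be computed by
rewriting. Apply Proposition~\ref{prop:decide} to $h=y-y'$.\qed
\end{proof}

Proposition~\ref{prop:decide} also applies to implicit equations. In the next statement
there are no inputs.

\begin{corollary}\label{cor:zerotest}
Let $f_1,\ldots,f_n\in\rat[[z]]$ be computable. Suppose that for every $i$ we are given
an identity $P_i$ in the variables $\theta^a\sigma_ky_j$ with $j\le i$, such that
$\sem{\partial P_i/\partial(\theta^ay_i)}\ne0$ for some $a$. Then we can decide whether a
given polynomial in $z$ and the series $\theta^a\sigma_kf_i$ vanishes.
\end{corollary}

\begin{proof}
Choose $\Gamma$ so that it contains all $k$ that occur. The Jacobian is triangular with
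nonzero diagonal entries, so the system is nonsingular by Lemma~\ref{lem:order}.\qed
\end{proof}

\subsection{Zip-Mix Specifications}

We identify the letters of a finite alphabet with distinct integers. Then
Theorem~\ref{thm:main} covers productive zip-mix specifications. Their equations are
linear, and a dimension count gives an explicit bound on the first difference.

\begin{lemma}\label{lem:bound}
Consider a productive flat zip-mix specification with $n$ equations and arities at most
$\kappa$, where $\kappa\ge2$. If $\sem{Y_1}\ne\sem{Y_2}$, then these streams differ at an
index at most $n\,\kappa^{16n^3}$.
\end{lemma}

\begin{proof}
Let $\Gamma_t$ be the set of products of at most $t$ arities of the specification, with
repetitions allowed. Its size $\gamma_t$ is at most $(t+1)^n$, and at most $\kappa^t$.
There is a $t<8n^3$ with $n\gamma_{t+1}<(n+1)\gamma_t$, for otherwise
\[
  \gamma_{8n^3}\ge(1+1/n)^{8n^3}\ge2^{8n^2}>(8n^3+1)^n\,.
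\]

Let $h=y_1-y_2$. Consider the $(n+1)\gamma_t$ vectors $\sigma_kdP_i$ and $\sigma_kdh$
with $k\in\Gamma_t$. They involve only the $n\gamma_{t+1}$ variables $\sigma_ky_j$ with
$k\in\Gamma_{t+1}$, and their coordinates are polynomials in $\rat[z]$ of degree at most
$\kappa^{t+1}$. By Cramer's rule they satisfy a nontrivial linear relation whose
coefficients are polynomials of degree at most
\[
  \delta=n\gamma_{t+1}\kappa^{t+1}\le n\,\kappa^{16n^3}\,.
\]

The vectors $\sigma_kdP_i$ alone are independent. Indeed, take a relation among them and
the least $k$ that occurs in it. The coordinates at $\sigma_ky_1,\ldots,\sigma_ky_n$ give
a relation among the rows of $\sigma_k(J)$. But $J$ is a matrix over $\rat[z]$, and
$\det J\ne0$ by Lemma~\ref{lem:nonsingular}.

So in our relation the coefficients $c_k$ of the $\sigma_kdh$ are not all zero. Form the
same combination of the polynomials $\sigma_kP_i$ and $\sigma_kh$. These are affine, with
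constant terms in $\rat$, so the result is some $c\in\rat[z]$ of degree at most $\delta$.
Evaluation gives
\[
  \textstyle\sum_kc_k\,\sigma_k\sem{h}=c\,.
\]
Suppose that $\delta<m=\ord\sem{h}<\infty$. For the least $k$ with $c_k\ne0$, the summand
has order at most $\delta+km<(k+1)m$, so it is not cancelled by the others. Then $c$ is
nonzero and has order at least $m>\delta$, a contradiction.\qed
\end{proof}

In~\cite{zip}, a specification has a distinguished unknown, its root, and need not be
productive. Two specifications over a finite alphabet are \emph{equivalent} if their
roots have the same set of solutions.

\begin{theorem}\label{thm:zipmix}
Equivalence of zip-mix specifications is decidable, and so is equality of mix-automatic
sequences. For productive zip-mix specifications, equivalence is in coNP.
\end{theorem}

\begin{proof}
For two productive specifications, flatten their disjoint union. By
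Lemma~\ref{lem:bound}, inequivalence is witnessed by an index $m$ with polynomially many
digits. It remains to compute $\sem{Y}[m]$ in polynomial time. We follow the equations.
An equation $Y=U$ keeps the index. A prefixing returns its letter if $m=0$, and
decrements $m$ otherwise. A zip of arity $k$ selects argument $m\bmod k$ and replaces $m$
by $\lfloor m/k\rfloor$. If $n$ consecutive moves involve no zip, then we are on a cycle
of the graph, and we finish after reducing $m$ modulo its weight. Otherwise $m$ is at
least halved every $n$ moves. Once $m=0$, at most $n$ moves remain, since a repetition
would give an unknown that never produces its head.

For the general case we use two effective constructions from~\cite{zip}. A zip-mix
specification over a finite alphabet has finitely many solutions, and one can construct
a productive zip-mix specification for each of them. Hence equivalence reduces to
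finitely many comparisons of productive specifications. Moreover, the automaton of a
mix-automatic sequence translates into a productive zip-mix specification of that
sequence.\qed
\end{proof}

\subsection{Limits of Decidability}

The signature cannot be extended by the projections onto arithmetic subsequences, as
shown in~\cite{zip}. Nor can it be extended by the pointwise product $\odot$, given by
$(a:s)\odot(b:t)\to ab:(s\odot t)$.

\begin{proposition}\label{prop:undecidable}
The infinitary word problem is undecidable for productive specifications without inputs
that use prefixing, linear combinations, $\odot$, and zips of one arity.
\end{proposition}

\begin{proof}
In each step, a queue automaton removes the first letter of its queue, changes its
state, and appends a word of length at most $k$, for some $k\ge2$. Such an automaton can
simulate a Turing machine by rotating the tape through the queue. So it is undecidable
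whether it reaches a given state from the state $q_0$ and the queue $a_0\ldots a_l$. We
pad the appended words to length $k$ with a new blank letter. On reading a blank, the
automaton keeps its state and appends $k$ blanks.

Identify states and letters with integers. By interpolation, the next state and the $k$
appended letters are given by polynomials $\tau,\lambda_1,\ldots,\lambda_k$ in the current
state and letter. Using $\odot$ and $\fun{O}=1:\fun{O}$, we can apply polynomials
pointwise to streams. The specification
\[
  \fun{Q}=q_0:\tau(\fun{Q},\fun{W})
  \qquad
  \fun{W}=a_0:\ldots:a_l:\zip_k(\lambda_1(\fun{Q},\fun{W}),\ldots,\lambda_k(\fun{Q},\fun{W}))
\]
is productive, since the elements of $\fun{Q}$ and $\fun{W}$ at index $m$ depend only on
those at smaller indices. The stream $\fun{Q}$ lists the states of the run. Let $\rho$ be
a polynomial that is $1$ on the given state and $0$ on the others. Then $\rho(\fun{Q})$
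is the zero stream if and only if this state is never reached.\qed
\end{proof}

\section{Conclusion}

We have shown that equality of infinite normal forms in stream calculus is decidable,
and that finite circular proofs suffice to establish it. The main points are these:
\begin{enumerate}
\item A lifting that doubles the depth makes it sound to cancel contexts, and with
  cancellation, circular reasoning is complete.
\item One procedure covers automatic, mix-automatic, regular and algebraic streams,
  solutions of differential equations, and their recursive combinations. Its only
  hypothesis on the specification is productivity.
\item The equivalence problem for zip-mix specifications is decidable.
\end{enumerate}

Several questions remain open:
\begin{enumerate}
\item Our proof gives no complexity bound for Theorem~\ref{thm:main}. Is there an
  elementary one? Can productive zip-mix specifications be compared in polynomial time?
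\item Can the shuffle product or composition of streams be added? We have used
  commutativity of the substitutions $\sigma_k$ in both applications of Dickson's lemma.
\item Is there a complete lifting of this kind for infinite trees? These correspond to
  series in noncommuting variables, to which Lemma~\ref{lem:basis} does not apply.
\end{enumerate}

\end{document}
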